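\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{A Lattice Path Formula for the Miki Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\lp}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\col}{col}

\begin{document}

\subjclass[2020]{Primary: 17B37; Secondary: 05E05}

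\begin{abstract}
We give a closed formula for Miki's automorphism of quantum toroidal
$\gl_n$, $n\geq 3$, on all of the Drinfeld generators. It is a special
case of an identity between shuffle algebra elements indexed by
lattice paths, which shows that the automorphism, after a shift of
modes, acts on these elements as a linear map of the plane. The main
tool is a commutator identity in the shuffle algebra of the cyclic
quiver.
\end{abstract}

\maketitle

\section{Introduction}

We solve the problem of computing the {\em Miki automorphism} of
quantum toroidal $\gl_n$ in closed form, for every $n\geq 3$. The
answer is stated in the shuffle algebra. We attach shuffle elements to
lattice paths and prove that the automorphism carries each of them to
a single element of the same kind, up to an explicit factor.

The quantum toroidal algebra $U$, introduced by Ginzburg, Kapranov and
Vasserot~\cite{GKV}, contains a horizontal and a vertical copy of the
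quantum affine algebra of $\mathfrak{sl}_n$. In 1999,
Miki~\cite{Miki} used a braid group action to construct an
automorphism $\varpi$ exchanging them. It has become a basic tool. It
relates the Fock and vertex representations~\cite{Tsy}, enters the
branching rules of~\cite{FJMM}, and connects $U$ with wreath Macdonald
polynomials~\cite{Wen}.

The construction specifies $\varpi$ on finitely many generators, by
nested $q$-commutators, and leaves its other values to be found by
recursion. The most complete closed formulas concern the Heisenberg
subalgebra, whose image in the shuffle algebra was studied by Feigin
and Tsymbaliuk~\cite{FT} and by Wen~\cite{Wen}. Negu\c{t} constructed
generators of $U$ of every rational slope~\cite{N-tor}, found
relations among them~\cite{N-PBW}, and gave a second shuffle model
adapted to the transverse direction~\cite{N-tale}. Some of our
formulas in loop degrees $0$ and $\pm1$ can be extracted from these
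works. We know of no earlier formula for $\varpi$ in general degrees.

For $\gl_1$, where $U$ is the elliptic Hall algebra, much more is
known. Burban and Schiffmann~\cite{BS} gave generators indexed by
lattice vectors, on which the universal cover of ${\rm SL}_2(\ZZ)$ acts
through the indices. Negu\c{t}~\cite{N-rev} placed these generators in
a larger family of shuffle elements. Blasiak, Haiman, Morse, Pun and
Seelinger~\cite[Proposition 4.3.3]{BHMPS} proved that the reflection
exchanging the two axes acts on the members of this family indexed by
lattice paths by transposing the path. See~\cite{DIIP} for recent work
on the corresponding operators.

Our result is simplest for an automorphism $\sigma$ which equals
$\chi^{-1}\varpi\chi^{-1}$ up to a rescaling of the generators. Here
$\chi$ shifts the modes at the affine node, so it acts on the shuffle
algebra as multiplication by a monomial. Formulas for $\sigma$ and for
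$\varpi$ are therefore interchangeable. On the Drinfeld generators we
obtain
\begin{equation}\label{e:intro}
\begin{aligned}
\sigma(e_{i,-k})&=R_i\bigl((-1,0^{n-1})^k,0\bigr) &&(k\geq0),\\
\sigma(e_{i,k})&=C^k\,\iota\, R_{i+1}\bigl((0^{n-1},1)^{k-1},0^{n-2},1\bigr)
&&(k\geq1).
\end{aligned}
\end{equation}
In these formulas $R_i(\mu)$ is the symmetrization of one monomial
$z^\mu$ against a fixed kernel, exponents on sequences denote
repetition, $C$ is central, and $\iota$ passes from the generators
$e_{j,k}$ to the generators $f_{j,k}$. The general statement is
Theorem~\ref{t:main}. One consequence, Corollary~\ref{c:segments}, is a
$\gl_n$ version of the Burban--Schiffmann rule: $\sigma$ acts on the
elements attached to vectors $(m,k)$ with $m>0$ and $m\neq nk$ through
the shear $(m,k)\mapsto(m-nk,k)$.

The proof has three parts. Proposition~\ref{p:commutator} computes the
commutator of any $R_i(\mu)$ with a monomial in one variable of each
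color. It is a colored form of a formula of
Negu\c{t}~\cite{N-Hecke}, for which a telescoping proof is given
in~\cite[\S4.2]{BHMPS}. Proposition~\ref{p:initial} shows that $\sigma$
and $\sigma^{-1}$ take the first Heisenberg generators to such
monomials. In \S\ref{s:proof} we conclude by the method used for
$\gl_1$ in~\cite[Proposition 4.3.3]{BHMPS}: a product rule reduces the
identities for all paths with given endpoints to any one of them, and
a commutator supplies that one.

The algebra for $n=2$ has different defining relations, and we do not
treat it.

\section{The lattice path formula}
\label{s:formula}

\subsection{Shuffle algebra side}

Fix $n\geq3$ and the field $\kk=\QQ(q,d)$. Throughout,
\[
s=qd,\qquad p=s^n,\qquad t=q^{-2},\qquad \kappa=q-q^{-1},\qquad
[X,Y]_c=XY-c\,YX.
\]
Every variable $z$ below has a {\em color} $\col z\in\ZZ/n$. Set
\begin{equation}\label{e:zeta}
\zeta(z,w)=
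\begin{cases}
(z-tw)/(z-w)&\text{if }\col w=\col z,\\
1-s\,w/z&\text{if }\col w=\col z+1,\\
q-d\,z/w&\text{if }\col w=\col z-1,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Let $\Sym$ denote the sum over all permutations of the variables that
preserve colors. The {\em shuffle algebra} $\Scal$ is the direct sum,
over all choices of the number of variables of each color, of the
spaces of rational functions $\Sym f$. Its product is
\[
(\Sym f)\cdot(\Sym g)=\Sym\Bigl(f\,g\prod\zeta(z,w)\Bigr),
\]
where $f$ and $g$ are written in disjoint sets of variables, $z$ runs
over the variables of $f$, and $w$ over those of $g$.

The following elements are, up to normalization, those
of~\cite{N-tor}.

\begin{defn}
For $i\in\ZZ$ and $\mu\in\ZZ^m$, $m\geq1$, take variables $z_r$ of color
$i+r-1$ and define the {\em chain element}
\[
R_i(\mu)=\Sym\Bigl(z_1^{\mu_1}\cdots z_m^{\mu_m}
\prod_{r+1<r'}\zeta(z_r,z_{r'})\Bigr).
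\]
We also index chain elements by sequences of integer {\em heights}:
\begin{equation}\label{e:heights}
R_i[h_0,\ldots,h_m]=s^{N}R_i(\mu),\qquad \mu_r=h_r-h_{r-1},\quad
N=\sum_r(i+r-1)\mu_r .
\end{equation}
\end{defn}

Since $\zeta(z_r,z_{r+1})=1-s\,z_{r+1}/z_r$, we have, for $0<r<m$,
\begin{gather}
\label{e:product}
R_i[h_0,\ldots,h_r]\cdot R_{i+r}[h_r,\ldots,h_m]
=R_i[\ldots,h_r,\ldots]-R_i[\ldots,h_r-1,\ldots],\\
\label{e:period}
R_{i+n}[h_0,\ldots,h_m]=p^{h_m-h_0}R_i[h_0,\ldots,h_m].
\end{gather}

\subsection{The combinatorial side}

A {\em path} $\gamma$ is a word, possibly empty, in an east step $\xx$
and a north step $\yy$. Let $a=a(\gamma)$ and $b=b(\gamma)$ be the
numbers of $\xx$'s and $\yy$'s. The path $\gamma^*$ is obtained by
reversing $\gamma$ and exchanging the two letters.

\begin{defn}\label{d:paths}
(i) Suppose $a-b=nk$. Reading $\xx$ as $+1$ and $\yy$ as $-1$ turns
$\gamma$ into a walk on $\ZZ$ from $0$ to $nk$. A step between $c$ and
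$c+1$, in either direction, has {\em level} $\fl{c/n}$. Put
\[
D_{i,\gamma}=R_i[0,\text{levels of the $\xx$'s},k],\qquad
E_{i,\gamma}=R_i[0,\text{levels of the $\yy$'s},k],
\]
with the levels listed in the order of the steps.

(ii) Suppose $a+b+2=nk$. In this case give the $c$-th letter of
$\gamma$ the level $\fl{c/n}$, and put
\[
F_{i,\gamma}=R_i[0,\text{levels of the $\xx$'s},k].
\]
\end{defn}

The positive half $U^+$ of the quantum toroidal algebra is a
subalgebra of $\Scal$ containing every chain element
(Proposition~\ref{p:shuffle} and Lemma~\ref{l:member}). The map $\iota$
is defined in \eqref{e:iota}, and $\sigma$ in Lemma~\ref{l:sigma}.

\begin{thm}\label{t:main}
Let $i\in\ZZ$ and let $\gamma$ be a path. Then
\begin{align}
\label{e:main1}
\sigma(D_{i,\gamma})&=p^{k(k+1)/2}\,E_{i,\gamma}
&&\text{if }a-b=nk,\\
\label{e:main2}
\sigma(F_{i,\gamma})&=C^k s^{a+1}p^{k(k-1)/2}\,\iota(F_{i-b-1,\gamma^*})
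&&\text{if }a+b+2=nk.
\end{align}
\end{thm}

\begin{example}
Take $n=3$ and $\gamma=\yy\yy\yy\yy\xx$, so $k=-1$. The $\yy$'s have
levels $-1,-1,-1,-2$, and the $\xx$ has level $-2$. After canceling
$s^{1-i}$, formula \eqref{e:main1} reads
$\sigma(R_i(-2,1))=R_i(-1,0,0,-1,1)$.
\end{example}

\begin{remark}
Picture $R_i[h_0,\ldots,h_m]$ as an arc from $(i,h_0)$ to $(i+m,h_m)$
passing just above each intermediate point $(i+r,h_r)$. The theorem
says that $\sigma$ applies the shear $(x,h)\mapsto(x-nh,h)$ to the arc.
In \eqref{e:main1} the sheared arc still runs from left to right, and
in \eqref{e:main2} it runs from right to left. For $\gl_1$, such
pictures appear in~\cite{Mellit,MS}. Our proofs do not use them.
\end{remark}

\section{Background on the quantum toroidal algebra}

\subsection{Description of \texorpdfstring{$U$}{U}}

For $i,j\in\ZZ/n$, let $a_{ii}=2$, $a_{i,i\pm1}=-1$ and
$m_{i,i\pm1}=\mp1$, with all other $a_{ij}$ and $m_{ij}$ zero. For
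$r\neq0$, put
\[
c_{ij}(r)=d^{-rm_{ij}}\,(q^{ra_{ij}}-q^{-ra_{ij}})/(r\kappa).
\]
The $\kk$-algebra $U$ has generators $e_{i,k}$, $f_{i,k}$
($k\in\ZZ$), $h_{i,r}$ ($r\neq0$), $K_i^{\pm1}$, and central invertible
generators $C^{1/2}$ and $K^{1/2}$, where $K=\prod_iK_i$. Write
$e_i(z)=\sum_ke_{i,k}z^{-k}$, and define $\psi^\pm_{i,k}$ by
\[
\sum_k\psi^\pm_{i,k}z^{-k}
=K_i^{\pm1}\exp\Bigl(\pm\kappa\sum_{r>0}h_{i,\pm r}z^{\mp r}\Bigr).
\]
The $K_i$ commute with each other and with the $h_{j,r}$, and
\begin{gather*}
K_ie_{j,k}K_i^{-1}=q^{a_{ij}}e_{j,k},\qquad
K_if_{j,k}K_i^{-1}=q^{-a_{ij}}f_{j,k},\\
[h_{i,r},e_{j,k}]=c_{ij}(r)C^{-|r|/2}e_{j,k+r},\qquad
[h_{i,r},f_{j,k}]=-c_{ij}(r)C^{|r|/2}f_{j,k+r},\\
\kappa\,[h_{i,r},h_{j,r'}]=\delta_{r,-r'}\,c_{ij}(r)(C^r-C^{-r}),\\
\kappa\,[e_{i,k},f_{j,l}]=\delta_{ij}
\bigl(C^{(k-l)/2}\psi^+_{i,k+l}-C^{(l-k)/2}\psi^-_{i,k+l}\bigr).
\end{gather*}
The series $e_i(z)$ and $e_j(w)$ commute if $a_{ij}=0$, and
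\begin{gather*}
(d^{m_{ij}}z-q^{a_{ij}}w)\,e_i(z)e_j(w)
=(q^{a_{ij}}d^{m_{ij}}z-w)\,e_j(w)e_i(z),\\
[e_i(z_1),[e_i(z_2),e_{i\pm1}(w)]_q]_{q^{-1}}+(z_1\leftrightarrow z_2)=0.
\end{gather*}
The $f_{i,k}$ satisfy the same relations among themselves as the
$e_{i,k}$, with all products reversed.

We abbreviate $e_i=e_{i,0}$ and $f_i=f_{i,0}$. Let $Z$ be the group of
central units generated by $\kk^\times$, $C^{1/2}$ and $K^{1/2}$. We
write $X\doteq Y$ if $X\in ZY$. Let $U^+$, $U^-$ and $U^0$ be the
subalgebras generated by the $e_{i,k}$, by the $f_{i,k}$, and by the
remaining generators.

\begin{prop}\label{p:shuffle}
(i) {\rm (Triangular decomposition; see \cite{Her,N-tor}.)}
Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, $U^+$ is
presented by the relations among the $e_{i,k}$, and the Laurent
monomials in $C^{1/2},K^{1/2},K_1,\ldots,K_{n-1}$ are linearly
independent.

(ii) {\rm (Negu\c{t} \cite{N-tor}.)} Sending $e_{i,k}$ to $z^k$, for a
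variable $z$ of color $i$, defines an injective homomorphism
$U^+\to\Scal$.
\end{prop}

Part (ii) depends only on the ratios $\zeta(z,w)/\zeta(w,z)$, so it is
unaffected by our normalization \eqref{e:zeta}. We identify $U^+$ with
its image.

\subsection{Heisenberg generators}

The circulant matrices $c^\pm_{jl}=c_{jl}(\pm1)$ are invertible, since
their eigenvalues have the form $q+q^{-1}-\omega d-(\omega d)^{-1}$
with $\omega^n=1$. Define $g_j^\pm$ and $L_j^\pm$ by
\[
g_j^\pm=C^{1/2}h_{j,\pm1}=\sum_lc^\pm_{jl}L_l^\pm.
\]
The defining relations give
\begin{gather}
\label{e:L}
[L_j^\pm,e_{l,k}]=\delta_{jl}\,e_{l,k\pm1},\qquad
[L_j^\pm,f_{l,k}]=-\delta_{jl}\,Cf_{l,k\pm1},\\
\label{e:g}
g_j^\pm=K_j^{\mp1}[e_{j,\pm1},f_j]=CK_j^{\mp1}[e_j,f_{j,\pm1}].
\end{gather}
In particular, $[L_j^\pm,-]$ acts on $U^+\subseteq\Scal$ as pointwise
multiplication by $\sum_{\col z=j}z^{\pm1}$.

\subsection{Symmetries}\label{ss:symmetries}

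The following maps are seen directly to respect the relations.

The {\em rotation} $\rho$ adds $1$ to the color of every generator and
fixes $Z$. The {\em shift} $\chi$ is given by
\[
e_{0,k}\mapsto e_{0,k+1},\quad f_{0,k}\mapsto f_{0,k-1},\quad
K_0\mapsto CK_0,\quad K^{1/2}\mapsto C^{1/2}K^{1/2},
\]
and fixes the other generators. For $x,y\in Z$, there is a {\em
rescaling}, which multiplies $e_{j,k}$, $f_{j,k}$, $h_{j,k}$ by
$x^ky^{\delta_{j0}}$, $x^ky^{-\delta_{j0}}$, $x^k$ respectively, and
fixes $Z$ and the $K_j$. These are all automorphisms of $U$. There is
also a $\QQ$-linear anti-involution $\Omega$, which inverts
$q,d,K_j,C^{1/2},K^{1/2}$ and exchanges $e_{j,k}$ with $f_{j,-k}$ and
$h_{j,r}$ with $h_{j,-r}$.

Finally, there is a $\kk$-linear anti-homomorphism
\begin{equation}\label{e:iota}
\iota\colon U^+\to U,\qquad \iota(e_{j,k})=d\kappa^2K_j^{-1}f_{j,k}.
\end{equation}
Indeed, collecting the $K_j^{-1}$ on the left of a word in these
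elements produces a power of $q$ that depends only on the multiset of
colors in the word. By \eqref{e:L},
\begin{equation}\label{e:L-iota}
[L_j^+,\iota(X)]=-C\,\iota([L_j^+,X])\qquad(X\in U^+).
\end{equation}

\subsection{The Miki automorphism}

The literature varies in how it distributes scalars and central
elements in the next statement. We give it in a form that is
independent of those choices.

\begin{thm}[Miki \cite{Miki}; see also {\cite[\S2]{FJMM}},
{\cite[\S1]{Tsy}}]\label{t:Miki}
There is an automorphism $\varpi$ of $U$ with $\varpi(Z)=Z$, which
fixes $e_j,f_j,K_j$ for $j\neq0$ and satisfies
\begin{gather*}
\varpi(e_{0,-1})\doteq e_{0,1},\qquad \varpi(f_{0,1})\doteq f_{0,-1},\\
\varpi(e_0)\doteq K_0\,[\cdots[f_{1,1},f_2]_q,\ldots,f_{n-1}]_q,\\
\varpi(f_0)\doteq[e_{n-1},\ldots,[e_2,e_{1,-1}]_{q^{-1}}\cdots]_{q^{-1}}\,K_0^{-1}.
\end{gather*}
\end{thm}

\section{Identities in the shuffle algebra}

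\subsection{Elements with distinct colors}

Let $w_j$ be a variable of color $j$. For a cyclic interval
$J\subseteq\ZZ/n$ and a Laurent polynomial $G$, write $\lp G_J$ for $G$
regarded as an element of $\Scal$ in the variables $(w_j)_{j\in J}$.
We drop the subscript when $J=\ZZ/n$. Set
\[
\Lambda_j^\pm=\lp{w_j^{\pm1}},\qquad
H_j^\pm=\sum_lc_{jl}^\pm\Lambda_l^\pm,\qquad A_J=\lp{w_j}_J,
\]
where in the last definition $J=\{i,\ldots,j\}$ is a nonempty proper
interval.

Let $X=\lp G_J$. If $J=\{i,\ldots,j\}$ has at most $n-2$ elements, then
\eqref{e:zeta} gives
\begin{equation}\label{e:extend}
\begin{gathered}
{}[e_{i-1},X]_q=-q\kappa\,\lp G_{J\cup\{i-1\}},\qquad
[e_{j+1},X]_{q^{-1}}=\kappa\,\lp G_{J\cup\{j+1\}},\\
[e_{j+1},X]_q=s\kappa\,\lp{G\,w_{j+1}/w_j}_{J\cup\{j+1\}}.
\end{gathered}
\end{equation}
If $J$ is the complement of $\{j\}$, then $e_jX$ and $Xe_j$ are obtained
by multiplying $G$ by
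\[
(q-d\,w_j/w_{j-1})(1-s\,w_{j+1}/w_j)\quad\text{and}\quad
(1-s\,w_j/w_{j-1})(q-d\,w_{j+1}/w_j),
\]
respectively. Expanding, we find
\begin{equation}\label{e:close}
[e_j,X]_t=-d\kappa\,\Bigl\langle G\,w_{j+1}\sum_lc^-_{jl}w_l^{-1}\Bigr\rangle,
\qquad
[X,e_j]_t=-d\kappa\,\Bigl\langle G\,w_{j-1}^{-1}\sum_lc^+_{jl}w_l\Bigr\rangle.
\end{equation}

\subsection{Commutator identity}

For $\alpha\colon\ZZ/n\to\ZZ$, let
$\Lambda^\alpha=\lp{\prod_jw_j^{\alpha_j}}$, and let $R_i^\alpha(\mu)$
be the chain element with exponents $\mu_r+\alpha_{i+r-1}$. When
$M<0$, a sum $\sum_{l=1}^M$ means $-\sum_{l=M+1}^0$.

\begin{prop}\label{p:commutator}
For all $\alpha$, $i$ and $\mu\in\ZZ^m$,
\begin{equation}\label{e:commutator}
[\Lambda^\alpha,R^\alpha_i(\mu)]=-\kappa\sum_{r=1}^m\sum_{l=1}^{\mu_r}
R^\alpha_i(\mu_1,\ldots,\mu_{r-1},\mu_r-l,0^{n-1},l,\mu_{r+1},\ldots,\mu_m).
\end{equation}
\end{prop}

\begin{proof}
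Multiplying each function by $\prod_z z^{\alpha_{\col z}}$ is an
automorphism of $\Scal$, so we may take $\alpha=0$. Use the variables
$z_1,\ldots,z_m$ of $R_i(\mu)$ together with $w_0,\ldots,w_{n-1}$, and
write $w_{(r)}=w_{i+r-1}$. Let $\Pi=\prod_{r+1<r'}\zeta(z_r,z_{r'})$.
For $0\leq r\leq m$, set
\[
\Phi_r=\prod_{r'\leq r}\prod_j\zeta(z_{r'},w_j)\cdot
\prod_{r'>r}\prod_j\zeta(w_j,z_{r'}).
\]
The left side of \eqref{e:commutator} is
$\Sym\bigl(z^\mu\Pi\,(\Phi_0-\Phi_m)\bigr)$.

Let $\Pi_r$ be the analogue of $\Pi$ for the longer sequence
\[
z_1,\ldots,z_r,\ w_{(r+1)},\ldots,w_{(r+n)},\ z_{r+1},\ldots,z_m.
\]
In the $r$-th summand on the right of \eqref{e:commutator}, let $X$ and
$Y$ be the variables in positions $r$ and $r+n$. They contribute
\[
\sum_{l=1}^{\mu_r}X^{\mu_r-l}Y^l
=X^{\mu_r}\frac{Y}{X-Y}+Y^{\mu_r}\frac{Y}{Y-X}.
\]
Under $\Sym$ we may name the variables so that $(X,Y)=(z_r,w_{(r)})$ in
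the first term and $(X,Y)=(w_{(r)},z_r)$ in the second. The double sum
in \eqref{e:commutator} then becomes
\begin{equation}\label{e:double}
\Sym\Bigl(z^\mu\sum_{r=0}^m\Pi_r
\Bigl(\frac{w_{(r)}}{z_r-w_{(r)}}+\frac{z_{r+1}}{z_{r+1}-w_{(r+1)}}\Bigr)\Bigr).
\end{equation}
Here and below, $z_0=\infty$ and $z_{m+1}=0$ are understood as limits.

Fix $r$ and put $z=z_r$, $w=w_{(r)}$, $v=sz_{r+1}$ and
$y=sw_{(r+1)}$. Comparing the factors that occur in $\Pi_r$ and in
$\Pi\,\Phi_r$ gives
\[
\frac{\Pi_r}{\Pi\,\Phi_r}
=\frac{\zeta(w_{(r+1)},w_{(r)})\,\zeta(z_r,z_{r+1})}
{\zeta(z_r,w_{(r+1)})\,\zeta(w_{(r)},z_{r+1})}
=\frac{q\,(w-ty)(z-v)}{(z-y)(w-v)}.
\]
The two fractions in \eqref{e:double} add up to
$(zv-wy)/((z-w)(v-y))$. Now define
\[
\phi_r(X)=\frac{(w-tX)(X-ty)}{(w-X)(X-y)}
=t+\frac{(1-t)(w-ty)\,X}{(w-X)(X-y)}.
\]
From the second expression,
\[
\phi_r(z)-\phi_r(v)
=\frac{(1-t)(w-ty)(z-v)(zv-wy)}{(w-z)(z-y)(w-v)(v-y)}.
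\]
Hence the sum over $r$ in \eqref{e:double} equals
\begin{equation}\label{e:telescope}
-\frac{q\,\Pi}{1-t}\sum_{r=0}^m\Phi_r\,\bigl(\phi_r(z_r)-\phi_r(sz_{r+1})\bigr).
\end{equation}
For $1\leq r\leq m$, with $x=w_{(r-1)}/s$, we have
\[
\frac{\Phi_r}{\Phi_{r-1}}
=-\frac{x-tz}{x-z}\cdot\frac{z-tw}{w-tz}\cdot\frac{z-y}{z-ty},
\qquad
\phi_{r-1}(sz_r)=\frac{(x-tz)(z-tw)}{(x-z)(z-w)}.
\]
Thus $\Phi_r\,\phi_r(z_r)=\Phi_{r-1}\,\phi_{r-1}(sz_r)$, and
\eqref{e:telescope} telescopes. Since $\phi_0(\infty)=\phi_m(0)=t$ and
$qt/(1-t)=1/\kappa$, its value is $-\Pi\,(\Phi_0-\Phi_m)/\kappa$.
\end{proof}

We use two special cases. For $M\geq0$,
\begin{align}
\label{e:last}
[\Lambda^\alpha,R_i^\alpha(0^{m-1},M)]
&=-\kappa\sum_{\ell=0}^{M-1}R_i^\alpha(0^{m-1},\ell,0^{n-1},M-\ell),\\
\label{e:first}
[\Lambda^\alpha,R_i^\alpha(-M,0^{m-1})]
&=\kappa\sum_{\ell=0}^{M-1}R_i^\alpha(\ell-M,0^{n-1},-\ell,0^{m-1}).
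\end{align}
For $M=1$, compare the relations in~\cite{N-PBW}. Taking $m=1$ and
$M=0$ shows that
\begin{equation}\label{e:commute}
[\Lambda_j^\pm,e_l]=0\qquad(j\neq l).
\end{equation}

\begin{lemma}\label{l:member}
All elements $\lp G_J$ and all chain elements belong to $U^+$.
\end{lemma}

\begin{proof}
By \eqref{e:L}, $U^+$ is stable under pointwise multiplication by
$\sum_{\col z=j}z^{\pm1}$. With \eqref{e:extend}, this gives
$\lp G_J\in U^+$ for proper $J$. Then \eqref{e:close} gives
$H_j^+\in U^+$, hence $\Lambda_j^+\in U^+$, hence $\lp G\in U^+$ for
every $G$. This covers chains with $m\leq n$ variables.

For $m>n$, use induction on $m$. By \eqref{e:product}, the class of
$R_i[0,h_1,\ldots,h_{m-1},k]$ in the vector space $\Scal/U^+$ is
independent of $h_1,\ldots,h_{m-1}$. Call it $\xi_k$. Multiplication by
$\sum_{\col z=i}z^{\pm1}$ takes $\xi_k$ to $\xi_{k\pm1}$ times a
nonempty sum of powers of $s$. Finally, $\xi_1=0$ by \eqref{e:last}
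with $\alpha=0$ and $M=1$. So every $\xi_k$ vanishes.
\end{proof}

\section{Shuffle algebra reformulation of Miki's theorem}

\subsection{The automorphism \texorpdfstring{$\sigma$}{sigma}}

Write $J^c$ for the complement of an interval $J$, and let
$I=\{1,\ldots,n-1\}$.

\begin{lemma}\label{l:sigma}
There is a rescaling $\delta$ such that
$\sigma=\delta\chi^{-1}\varpi\chi^{-1}$ preserves $Z$, fixes
$e_j,f_j,K_j$ for every $j\in\ZZ/n$, and satisfies
\begin{equation}\label{e:sigma}
\sigma(e_{0,1})=C\,\iota(A_I),\qquad
\sigma(f_{0,-1})\doteq\lp{w_1^{-1}}_I\,K_0^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:extend},
\[
A_I\doteq[e_{n-1},\ldots,[e_2,e_{1,1}]_q\cdots]_q,\qquad
\lp{w_1^{-1}}_I\doteq[e_{n-1},\ldots,[e_2,e_{1,-1}]_{q^{-1}}\cdots]_{q^{-1}}.
\]
Also $(K_1\cdots K_{n-1})^{-1}\doteq K_0$. So Theorem~\ref{t:Miki} says
that $\chi^{-1}\varpi\chi^{-1}$ fixes $e_j,f_j,K_j$ for $j\neq0$, and
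has the required values on $e_0$, $f_0$, $e_{0,1}$, $f_{0,-1}$ up to
factors in $Z$. Choose the two parameters of $\delta$ to make the
values on $e_0$ and $e_{0,1}$ exact.

Now $\sigma(f_0)=v'f_0$ for some $v'\in Z$, and $\sigma(K_0)=vK_0$,
where $v=\sigma(K)/K$ is a square in $Z$. Applying $\sigma$ to
$\kappa[e_0,f_0]=K_0-K_0^{-1}$ gives $v'=v=v^{-1}$. As $-1$ is not a
square in $Z$, we get $v=v'=1$.
\end{proof}

From here on we use only the properties of $\sigma$ listed in the
lemma.

\subsection{Values in low degree}

\begin{lemma}\label{l:rotate}
Let $\tau$ be an automorphism of $U$ fixing all $e_j,f_j,K_j$, and fix
a sign $\pm$. If $\tau(g_j^\pm)=vH_j^\pm$ for one $j$, with $v\in Z$,
then $\tau(L_l^\pm)=v\Lambda_l^\pm$ for all $l$.
\end{lemma}

\begin{proof}
Put $S_l=[\Lambda_l^\pm,e_l]$. Take the commutator of the hypothesis
with $e_l$. By \eqref{e:L} and \eqref{e:commute}, this gives
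$\tau(e_{l,\pm1})=vS_l$ for $l=j$ and $l=j+1$. The case $l=j$ and
\eqref{e:g} imply $H_j^\pm=K_j^{\mp1}[S_j,f_j]$. Applying $\rho$, we
get the same identity for $j+1$. Hence
\[
\tau(g_{j+1}^\pm)=vK_{j+1}^{\mp1}[S_{j+1},f_{j+1}]=vH_{j+1}^\pm.
\]
Repeat this around the cycle, and invert the matrix $c^\pm$.
\end{proof}

\begin{lemma}\label{l:shorten}
Let $X=\lp G_J$ with $1\leq|J|\leq n-2$, and let $r\notin J$ be
adjacent to $J$. Then
$[e_r,\iota([e_r,X]_q)]_q=-qs\kappa^2\,\iota(X)$.
\end{lemma}

\begin{proof}
Put $B=\iota(X)$ and $Y=\iota(e_r)$, so that
$\iota([e_r,X]_q)=BY-qYB$. Exactly one color in $J$ is adjacent to $r$.
Therefore
\[
e_rB=q^{-1}Be_r,\qquad K_rB=qBK_r,\qquad e_rY=q^2Ye_r+\Theta,
\]
where $\Theta=qs\kappa(1-K_r^{-2})$. It follows that
\[
[e_r,BY-qYB]_q=q^{-1}B\Theta-q\,\Theta B=qs\kappa\,(q^{-1}-q)B.\qedhere
\]
\end{proof}

\begin{prop}\label{p:initial}
For all nonempty proper intervals $J$ and all colors $j,l$,
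\begin{gather}
\label{e:init-A}
\sigma(A_J)=C\,\iota(A_{J^c}),\\
\label{e:init-L}
\sigma(\Lambda_j^+)=\kappa L_j^+,\qquad
\sigma(L_j^-)=-\kappa^{-1}\Lambda_j^-,\qquad
\sigma(L_j^+)=\kappa^{-1}C\,\iota(\Lambda_j^+),\\
\label{e:init-w}
\sigma\lp{w_j/w_l}=\lp{w_j/w_l},\qquad
\sigma\lp{w_jw_l}=C^2\,\iota\lp{w_jw_l}.
\end{gather}
\end{prop}

\begin{proof}
Suppose \eqref{e:init-A} holds for $J$, with $|J|\leq n-2$. Let $r$ be
the color preceding $J$, let $J'=J\cup\{r\}$, and let $X=A_{(J')^c}$. By
\eqref{e:extend},
\[
[e_r,A_J]_q=-q\kappa A_{J'},\qquad [e_r,X]_q=s\kappa A_{J^c}.
\]
Lemma~\ref{l:shorten} now gives \eqref{e:init-A} for $J'$. Since
\eqref{e:sigma} is the case $J=\{0\}$, we have \eqref{e:init-A} for all
intervals ending at $0$.

In particular, $\sigma(A_{\{1\}^c})=Cd\kappa^2K_1^{-1}f_{1,1}$. By
\eqref{e:close} and \eqref{e:g},
\[
-d\kappa\,\sigma(H_1^+)=Cd\kappa^2\,[K_1^{-1}f_{1,1},e_1]_t
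=-Cd\kappa^2K_1^{-1}[e_1,f_{1,1}]=-d\kappa^2g_1^+.
\]
Lemma~\ref{l:rotate}, applied to $\sigma^{-1}$, yields the first
formula in \eqref{e:init-L}.

Next, \eqref{e:g}, \eqref{e:sigma} and \eqref{e:close} give
$\sigma(g_0^-)\doteq[e_0,\lp{w_1^{-1}}_I]_t\doteq H_0^-$. By
Lemma~\ref{l:rotate}, there is a $u\in Z$ such that
$\sigma(L_l^-)=-u\kappa^{-1}\Lambda_l^-$ for all $l$. Then
\[
\sigma\lp{w_j/w_l}=\sigma[L_l^-,\Lambda_j^+]=u\,[L_j^+,\Lambda_l^-]
=u\,\lp{w_j/w_l}.
\]
The element $[e_0,\lp1_I]_t$ is a nonzero linear combination of the
$\lp{w_j/w_l}$, by \eqref{e:close}. It is also a polynomial in the
$e_j$, by \eqref{e:extend}, so $\sigma$ fixes it. Hence $u=1$. This
proves the second formula in \eqref{e:init-L} and the first in
\eqref{e:init-w}.

We now know that $\sigma\rho=\rho\sigma$ on the $\rho$-stable
subalgebra $V$ generated by $Z$ and all
$e_j,f_j,K_j^{\pm1},L_j^-,\Lambda_j^+$. The algebra $\sigma(V)$
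contains the $L_j^+$, so it contains the $f_{j,1}$, and hence also
$\sigma(e_{0,1})=C\iota(A_I)$. Thus $e_{0,1}\in V$. Rotating, we obtain
\eqref{e:init-A} for $|J|=1$, and then for all $J$ by the first
paragraph.

Finally, \eqref{e:g} can be written
$d\kappa^2g_j^+=-[\iota(e_j),e_{j,1}]_t$. Applying $\sigma$ and using
\eqref{e:init-A} and \eqref{e:close}, we get
\[
d\kappa^2\sigma(g_j^+)=-C\,\iota([A_{\{j\}^c},e_j]_t)=Cd\kappa\,\iota(H_j^+).
\]
This gives the last formula in \eqref{e:init-L}. The last formula in
\eqref{e:init-w} follows from $\lp{w_jw_l}=[L_j^+,\Lambda_l^+]$ and
\eqref{e:L-iota}.
\end{proof}

\section{The symmetry identity}
\label{s:proof}

\subsection{Corner relations}

The first step is to compare paths that differ at one corner.

\begin{lemma}\label{l:corner}
Let $\nu,\eta$ be paths, and put $\gamma=\nu\xx\yy\eta$ and
$\gamma'=\nu\yy\xx\eta$.

(i) Suppose $a(\gamma)-b(\gamma)\in n\ZZ$. If $a(\nu)-b(\nu)\in n\ZZ$,
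then
\[
D_{i,\gamma}-D_{i,\gamma'}=D_{i,\nu}\,D_{i+a(\nu)+1,\eta},\qquad
E_{i,\gamma}-E_{i,\gamma'}=E_{i,\nu}\,E_{i+b(\nu)+1,\eta}.
\]
Otherwise both differences are zero.

(ii) Suppose $a(\gamma)+b(\gamma)+2\in n\ZZ$. If
$a(\nu)+b(\nu)+2\in n\ZZ$, then
\[
F_{i,\gamma'}-F_{i,\gamma}=F_{i,\nu}\,F_{i+a(\nu)+1,\eta},\qquad
F_{i,(\gamma')^*}-F_{i,\gamma^*}=F_{i,\eta^*}\,F_{i+b(\eta)+1,\nu^*}.
\]
Otherwise both differences are zero.
\end{lemma}

\begin{proof}
Only the levels of the two exchanged steps can change. In (i), with
$c=a(\nu)-b(\nu)$, both steps have level $\fl{c/n}$ in $\gamma$ and
$\fl{(c-1)/n}$ in $\gamma'$. In (ii), with $c=a(\nu)+b(\nu)+2$, the
step $\xx$ has level $\fl{c/n}$ in $\gamma'$ and $\fl{(c-1)/n}$ in
$\gamma$. These levels agree unless $n$ divides $c$, and in that case
\eqref{e:product} applies. The second formula in (ii) is the first one
applied to $\gamma^*=\eta^*\xx\yy\nu^*$.
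\end{proof}

\subsection{Inserting \texorpdfstring{$n$}{n} steps}

In the next lemma, $a$ and $b$ count the steps of the longer paths
$\gamma_\ell$, and every sum is over $0\leq\ell<M$.

\begin{lemma}\label{l:insert}
(i) Let $a-b=nk$ with $b\geq n$. Put $M=\fl{a/n}+1$,
$\gamma=\yy^{b-n}\xx^a$ and
$\gamma_\ell=\yy^{b-n}\xx^{n\ell}\yy^n\xx^{a-n\ell}$. Then
\[
[L_i^-,D_{i,\gamma}]=s^i\sum p^\ell D_{i,\gamma_\ell},\qquad
[\Lambda_i^-,E_{i,\gamma}]=-\kappa s^ip^{-k-1}\sum p^\ell E_{i,\gamma_\ell}.
\]

(ii) Let $a-b=nk$ with $a\geq n$. Put $M=\fl{b/n}+1$,
$\gamma=\yy^b\xx^{a-n}$ and
$\gamma_\ell=\yy^{b-n\ell}\xx^n\yy^{n\ell}\xx^{a-n}$. Then
\[
[\Lambda_{i+b}^+,D_{i,\gamma}]=\kappa s^{-i-a}\sum p^\ell D_{i,\gamma_\ell},
\qquad
[L_{i+b}^+,E_{i,\gamma}]=s^{-i-b}\sum p^\ell E_{i,\gamma_\ell}.
\]

(iii) Let $a+b+2=nk$ with $a\geq n$. Put $M=\fl{b/n}+1$, $i'=i-b-1$,
$\gamma=\xx^{a-n}\yy^b$ and
$\gamma_\ell=\xx^{a-n}\yy^{n\ell}\xx^n\yy^{b-n\ell}$. Then
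\[
[\Lambda_{i-1}^+,F_{i,\gamma}]=-\kappa s^{1-i}p^{-k}\sum p^\ell F_{i,\gamma_\ell},
\qquad
[L_{i-1}^+,F_{i',\gamma^*}]=s^{1-i}\sum p^\ell F_{i',\gamma_\ell^*}.
\]
\end{lemma}

\begin{proof}
Consider first the commutators with $L^\pm$. By \eqref{e:heights},
multiplying by $z_r^{\pm1}$ inside the symmetrization
$R_j[h_0,\ldots,h_m]$ adds $\pm1$ to each of $h_r,\ldots,h_m$ and
produces a factor $s^{\mp(j+r-1)}$. The same change of heights results
from inserting $n$ steps of the unrecorded kind after the first $r-1$
steps whose levels are recorded. The variables of the required color
have $r-1=n\ell$ in (i), and $r-1=b-n\ell$ in (ii) and (iii). Since
$\gamma_\ell^*=\xx^{b-n\ell}\yy^n\xx^{n\ell}\yy^{a-n}$ in (iii), the
three formulas follow.

For the commutators with $\Lambda_j^\pm$, choose $\alpha$ so that
$\Lambda^\alpha=\Lambda_j^\pm$. Let $N$ and $N_\ell$ be the exponents
of $s$ in \eqref{e:heights} for the elements indexed by $\gamma$ and by
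$\gamma_\ell$.

In (i), the $r$-th $\yy$ of $\gamma$ has level $\fl{-r/n}$. For
$\gamma_\ell$ the same formula holds, with $\ell$ added when $r>b-n$.
The last exponent is determined by the total degree, so
\[
E_{i,\gamma}=s^NR_i^\alpha(0^{b-n},M),\qquad
E_{i,\gamma_\ell}=s^{N_\ell}R_i^\alpha(0^{b-n},\ell,0^{n-1},M-\ell).
\]
The longer chain has one more variable of color $i$, and the exponent
$M-\ell$ has moved $n$ places to the right. Therefore
\[
N_\ell-N=-(i+n\fl{b/n})+n(M-\ell)=-i+n(k+1-\ell).
\]
Now apply \eqref{e:last}.

In (ii), the $r$-th $\xx$ of $\gamma$ has level $\fl{(r-1-b)/n}$, and
for $\gamma_\ell$ we add $\ell$ when $r\leq n$. Hence
\[
D_{i,\gamma}=s^NR_i^\alpha(-M,0^{a-n}),\qquad
D_{i,\gamma_\ell}=s^{N_\ell}R_i^\alpha(\ell-M,0^{n-1},-\ell,0^{a-n}),
\]
with $N_\ell-N=i+a-n\ell$. Apply \eqref{e:first}.

In (iii), the $r$-th $\xx$ of $\gamma$ has level $\fl{r/n}$, and for
$\gamma_\ell$ we add $\ell$ when $r>a-n$. Since $\fl{(a+1)/n}=k-M$,
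\[
F_{i,\gamma}=s^NR_i^\alpha(0^{a-n},M),\qquad
F_{i,\gamma_\ell}=s^{N_\ell}R_i^\alpha(0^{a-n},\ell,0^{n-1},M-\ell),
\]
with $N_\ell-N=i-1+n(k-M)+n(M-\ell)$. Apply \eqref{e:last}.
\end{proof}

\subsection{Proof of the lattice path formula}

Each identity in Theorem~\ref{t:main} is proved by induction on $a+b$,
for all $i$ at once.

\begin{proof}[Proof of \eqref{e:main1}]
Write $\theta_k=p^{k(k+1)/2}$ and
$\Delta_\gamma=\sigma(D_{i,\gamma})-\theta_kE_{i,\gamma}$. In
Lemma~\ref{l:corner}(i), suppose that $a(\nu)-b(\nu)=nh$. By induction
and \eqref{e:period},
\[
\sigma(D_{i,\nu}\,D_{i+a(\nu)+1,\eta})
=\theta_h\,\theta_{k-h}\,p^{h(k-h)}\,E_{i,\nu}\,E_{i+b(\nu)+1,\eta}.
\]
The coefficient equals $\theta_k$. Thus
$\Delta_\gamma=\Delta_{\gamma'}$ at every corner, and so
$\Delta_\gamma$ has the same value $\Delta$ on all paths with the given
$a$ and $b$.

If $b\geq n$, apply $\sigma$ to the first formula in
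Lemma~\ref{l:insert}(i). By \eqref{e:init-L}, induction, and the second
formula,
\[
\sum p^\ell\sigma(D_{i,\gamma_\ell})
=\theta_{k+1}\,p^{-k-1}\sum p^\ell E_{i,\gamma_\ell}.
\]
If $a\geq n$, then Lemma~\ref{l:insert}(ii) gives in the same way
\[
\sum p^\ell\sigma(D_{i,\gamma_\ell})
=\theta_{k-1}\,s^{a-b}\sum p^\ell E_{i,\gamma_\ell}.
\]
Both coefficients equal $\theta_k$. In either case
$(1+p+\cdots+p^{M-1})\Delta=0$, so $\Delta=0$.

Otherwise $a=b<n$. For $\gamma=\xx^a\yy^a$ we have
$D_{i,\gamma}=E_{i,\gamma}=R_i(0^{a+1})$. If $a+1<n$, this is a
polynomial in the $e_j$, by \eqref{e:extend}. If $a+1=n$, it is
$\lp{q-d\,w_i/w_{i-1}}$, and \eqref{e:init-w} applies. In both cases
$\sigma$ fixes it.
\end{proof}

\begin{proof}[Proof of \eqref{e:main2}]
Write $\theta(\gamma)=C^ks^{a+1}p^{k(k-1)/2}$, $i'=i-b-1$ and
$\Delta_\gamma=\sigma(F_{i,\gamma})-\theta(\gamma)\,\iota(F_{i',\gamma^*})$.
In Lemma~\ref{l:corner}(ii), suppose that $a(\nu)+b(\nu)+2=nh$. Since
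$\iota$ reverses products, induction and \eqref{e:period} give
\begin{align*}
\sigma(F_{i,\nu}\,F_{i+a(\nu)+1,\eta})
&=\theta(\nu)\theta(\eta)\,\iota(F_{i'+nh,\eta^*}\,F_{i-b(\nu)-1,\nu^*})\\
&=\theta(\nu)\theta(\eta)\,p^{h(k-h)}\,
\iota(F_{i',\eta^*}\,F_{i'+b(\eta)+1,\nu^*}).
\end{align*}
The last coefficient equals $\theta(\gamma)$. So once again
$\Delta_\gamma$ depends only on $i$, $a$ and $b$.

Suppose there are at least $n$ east steps, and use the notation of
Lemma~\ref{l:insert}(iii). Apply $\sigma$ to its first formula. By
\eqref{e:init-L}, induction, \eqref{e:L-iota}, and the second formula,
\[
\sum p^\ell\sigma(F_{i,\gamma_\ell})
=Cp^k\,\theta(\gamma)\sum p^\ell\,\iota(F_{i',\gamma_\ell^*}).
\]
Here $\theta(\gamma)=C^{k-1}s^{a-n+1}p^{(k-1)(k-2)/2}$, so the
coefficient is $\theta(\gamma_\ell)$. As before, this proves the
identity.

If there are at least $n$ north steps, we rename the indices so that
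the elements in question include the $F_{i',\gamma_\ell^*}$ of
Lemma~\ref{l:insert}(iii). By \eqref{e:period}, the inductive
hypothesis and the desired identity read, respectively,
\begin{align*}
\sigma(F_{i',\gamma^*})&=C^{k-1}s^{b+1}p^{-k(k-1)/2}\,\iota(F_{i,\gamma}),\\
\sigma(F_{i',\gamma_\ell^*})&=C^ks^{b+1}p^{-k(k+1)/2}\,\iota(F_{i,\gamma_\ell}).
\end{align*}
Apply $\sigma$ to the second formula of Lemma~\ref{l:insert}(iii). By
\eqref{e:init-L} and the first formula,
\[
[\sigma(L_{i-1}^+),\iota(F_{i,\gamma})]
=-\kappa^{-1}C\,\iota([\Lambda_{i-1}^+,F_{i,\gamma}])
=Cs^{1-i}p^{-k}\sum p^\ell\,\iota(F_{i,\gamma_\ell}).
\]
We obtain the sum of the desired identities with weights $p^\ell$,
which suffices.

It remains to treat $a,b<n$. If $k=1$, put $J=\{i,\ldots,i+a\}$. Then
$F_{i,\gamma}=s^{i+a}A_J$ and $F_{i',\gamma^*}=s^{i-1}A_{J^c}$, and the
identity is \eqref{e:init-A}. Otherwise $k=2$ and $a=b=n-1$. Take
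$\gamma=\gamma^*=\xx^{n-1}\yy^{n-1}$. Then $F_{i,\gamma}$ is a scalar
multiple of $\lp{q\,w_{i-1}^2-d\,w_iw_{i-1}}$, while
$F_{i',\gamma^*}=p^{-2}F_{i,\gamma}$ and $\theta(\gamma)=C^2p^2$. The
identity follows from \eqref{e:init-w}.
\end{proof}

\subsection{Drinfeld generators and line segments}

We finish by specializing Theorem~\ref{t:main} to straight paths.

\begin{cor}\label{c:generators}
The formulas \eqref{e:intro} hold. For $k\geq1$, let $R$ be the chain
element in the second of them. Then
\[
\sigma(\psi^+_{i,k})\doteq K_i\,\iota([R,e_i]_t),\qquad
\sigma(\psi^-_{i,-k})\doteq\Omega\,\sigma(\psi^+_{i,k}).
\]
For all $k\in\ZZ$, we have $\sigma(f_{i,-k})\doteq\Omega\,\sigma(e_{i,k})$.
\end{cor}

\begin{proof}
For $\gamma=\yy^{nk}$ we have $D_{i,\gamma}=s^{-ik}e_{i,-k}$ and
\[
E_{i,\gamma}=s^{-ik}p^{-k(k-1)/2}R_i\bigl((-1,0^{n-1})^k,0\bigr).
\]
For $\gamma=\yy^{nk-2}$ we have $F_{i,\gamma}=s^{ik}e_{i,k}$ and
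$F_{i-nk+1,\gamma^*}=s^{ik-1}p^{-k(k-1)/2}R$. So
Theorem~\ref{t:main} gives \eqref{e:intro}. The formula for
$\psi^+_{i,k}$ follows from
$\psi^+_{i,k}\doteq K_i[\iota(e_i),e_{i,k}]_t$.

Up to factors in $Z$, the map $\Omega$ exchanges the two conditions in
\eqref{e:sigma}, since it exchanges the two nested commutators in
Theorem~\ref{t:Miki}. After a rescaling, $\Omega\sigma\Omega$ therefore
has all the properties in Lemma~\ref{l:sigma}, and the formulas just
proved apply to it. This gives the remaining statements.
\end{proof}

Since $\varpi=\chi\delta^{-1}\sigma\chi$, each of these formulas is
also a formula for $\varpi$. For instance, if $i\neq0$ and $k\geq0$,
then
\[
\varpi(e_{i,-k})\doteq\Bigl(\prod_{\col z=0}z\Bigr)
R_i\bigl((-1,0^{n-1})^k,0\bigr),\qquad
\varpi(e_{0,-k-1})\doteq R_0(0^{nk},1),
\]
where the multiplication in the first formula is pointwise.

For $m\geq1$ and $k\in\ZZ$, not necessarily coprime, define
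\[
P_i(m,k)=R_i\bigl[0,\fl{k/m},\fl{2k/m},\ldots,k\bigr].
\]
Up to normalization, these are the elements from which the subalgebra
of slope $k/m$ is built in~\cite{N-tor}.

\begin{cor}\label{c:segments}
We have
\[
\sigma(P_i(m,k))=
\begin{cases}
p^{k(k+1)/2}\,P_i(m-nk,k)&\text{if }m>nk,\\
C^ks^mp^{k(k-1)/2}\,\iota\bigl(P_{i+m-nk}(nk-m,k)\bigr)&\text{if }m<nk.
\end{cases}
\]
\end{cor}

\begin{proof}
Let $m'=|m-nk|$. Form a path $\gamma$ by placing an $\xx$ at each time
$r/m$ with $0<r<m$, and a $\yy$ at each time $r/m'$ with $0<r<m'$. We
claim that a step at time $T$ has level $\fl{Tk}$, if ties are broken
suitably.

For $m>nk$, put $\xx$ first in a tie. The walk is at
$Tm-\lceil Tm'\rceil$ just before an $\xx$ at time $T$, and at
$\fl{Tm}-Tm'$ just after a $\yy$ at time $T$. Both numbers equal
$\fl{Tnk}$, which proves the claim. Hence $D_{i,\gamma}=P_i(m,k)$ and
$E_{i,\gamma}=P_i(m',k)$, and \eqref{e:main1} applies.

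For $m<nk$, put $\yy$ first in a tie; here we need the claim only for
the $\xx$'s. An $\xx$ at time $T$ is in position
$Tm+\fl{Tm'}=\fl{Tnk}$, so $F_{i,\gamma}=P_i(m,k)$. The path $\gamma^*$
is given by the same construction with $m$ and $m'$ exchanged, so
$F_{i-m',\gamma^*}=P_{i-m'}(m',k)$. Now apply \eqref{e:main2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMPS}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger,
\emph{A proof of the Extended Delta Conjecture}, Forum Math. Pi
\textbf{11} (2023), e6.

\bibitem{BS}
I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic
curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem{DIIP}
M.~D'Adderio, G.~Interdonato, A.~Iraci, and R.~Pagaria, \emph{Leaving
the Hall: explicit formulas for Negut operators}, arXiv:2608.14836.

\bibitem{FJMM}
B.~Feigin, M.~Jimbo, T.~Miwa, and E.~Mukhin, \emph{Branching rules for
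quantum toroidal $\gl_n$}, Adv. Math. \textbf{300} (2016), 229--274.

\bibitem{FT}
B.~Feigin and A.~Tsymbaliuk, \emph{Bethe subalgebras of
$U_q(\widehat{\gl}_n)$ via shuffle algebras}, Selecta Math. (N.S.)
\textbf{22} (2016), 979--1011.

\bibitem{GKV}
V.~Ginzburg, M.~Kapranov, and E.~Vasserot, \emph{Langlands reciprocity
for algebraic surfaces}, Math. Res. Lett. \textbf{2} (1995), 147--160.

\bibitem{Her}
D.~Hernandez, \emph{Representations of quantum affinizations and
fusion product}, Transform. Groups \textbf{10} (2005), 163--200.

\bibitem{Mellit}
A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke
Math. J. \textbf{170} (2021), 4123--4169.

\bibitem{Miki}
K.~Miki, \emph{Toroidal braid group action and an automorphism of
toroidal algebra $U_q(\mathfrak{sl}_{n+1,tor})$ $(n\geq2)$}, Lett.
Math. Phys. \textbf{47} (1999), 365--378.

\bibitem{MS}
H.~Morton and P.~Samuelson, \emph{DAHAs and skein theory},
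arXiv:1909.11247.

\bibitem{N-rev}
A.~Negu\c{t}, \emph{The shuffle algebra revisited}, Int. Math. Res.
Not. IMRN (2014), no.~22, 6242--6275.

\bibitem{N-tor}
A.~Negu\c{t}, \emph{Quantum toroidal and shuffle algebras}, Adv. Math.
\textbf{372} (2020), 107288.

\bibitem{N-Hecke}
A.~Negu\c{t}, \emph{Hecke correspondences for smooth moduli spaces of
sheaves}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{135} (2022),
337--418.

\bibitem{N-PBW}
A.~Negu\c{t}, \emph{The PBW basis of $U_{q,\overline q}(\ddot{\gl}_n)$},
Transform. Groups \textbf{29} (2024).

\bibitem{N-tale}
A.~Negu\c{t}, \emph{A tale of two shuffle algebras}, Selecta Math.
(N.S.) \textbf{30} (2024).

\bibitem{Tsy}
A.~Tsymbaliuk, \emph{Several realizations of Fock modules for toroidal
$\ddot U_{q,d}(\mathfrak{sl}_n)$}, Algebr. Represent. Theory
\textbf{22} (2019), 177--209.

\bibitem{Wen}
J.~J. Wen, \emph{Wreath Macdonald polynomials as eigenstates},
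arXiv:1904.05015.

\end{thebibliography}

\end{document}
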